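\documentclass[fleqn,11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.57cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\BSS}{\mathcal{BSS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\allowdisplaybreaks

\begin{document}

\title{Exact simulation of Brownian semistationary processes\\ with stochastic volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
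\maketitle

\begin{abstract}
We show that Brownian semistationary processes with lognormal stochastic volatility and leverage can be simulated exactly in almost linear time. The method returns a random vector whose law is precisely that of the process and its volatility at $n$ equidistant times. It covers stationary processes with gamma kernels and the rough Bergomi model, for every roughness index in $(-\frac12,\frac12)$ and every correlation in $(-1,1)$. The expected number of operations on real numbers is $\mathcal{O}(n\log^2 n)$. With fast matrix multiplication it is $\mathcal{O}(n\log n)$, which matches the approximate hybrid scheme of Bennedsen, Lunde and Pakkanen. We construct a sequence of discretization schemes with Edgeworth-corrected innovations whose laws, after a slight rescaling, increase to the target law. The target is then a mixture of the coarsest scheme and of corrections that are seldom needed and can be sampled by rejection.
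\end{abstract}

\section{Introduction}

A \emph{Brownian semistationary} ($\BSS$) process, in the sense of Barndorff-Nielsen and Schmiegel \cite{BNS}, has the form
\begin{equation}\label{eq:intro}
X(t)=\int_{-\infty}^t g(t-s)\sigma(s)\,dZ(s),
\end{equation}
where $Z$ is a Brownian motion, $g$ is a deterministic kernel, and $\sigma$ is a volatility process that may be correlated with $Z$. Such processes serve as models of turbulence and of financial prices. Typically $g(x)$ behaves like $x^\alpha$ near zero, with roughness index $\alpha\in(-\frac12,\frac12)$, and $\log\sigma$ is a Gaussian moving average that may itself be rough. The logarithmic price in the \emph{rough Bergomi} model of Bayer et al.\ \cite{BFG} is a process of the same kind, started at time zero and equipped with a drift.

For constant $\sigma$ the process \eqref{eq:intro} is Gaussian and easy to sample exactly. For stochastic $\sigma$ it has neither a Gaussian nor a Markov structure. For this reason Bennedsen, Lunde and Pakkanen \cite[Section 1]{BLP} doubted that an exact method could be found. They introduced the approximate \emph{hybrid scheme}, which takes $\mathcal{O}(n\log n)$ operations for $n$ steps of a process started at zero and has become the standard way to simulate these models.

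Later work has shown that the discretization error under rough volatility decays slowly. If the volatility has Hurst index $H<\frac12$, then methods based on equidistant samples cannot exceed the strong order $H$ in the model studied by Neuenkirch and Shalaiko \cite{NS}. The weak order of the Euler scheme for polynomial test functions is essentially $\min\{3H+\frac12,1\}$; see Gassiat \cite{Ga}, Friz et al.\ \cite{FSW} and Alfonsi and Kebaier \cite{AK}. The Cholesky method for the rough Bergomi model is often called exact, but it is exact only for the Gaussian input. The price is still discretized.

Exact methods are known for Markov processes. We mention Beskos and Roberts \cite{BR} for scalar diffusions, and the transform methods of \cite{BK,BG} for the Heston and Hull--White models. Blanchet and Zhang \cite{BZ} treated multivariate elliptic diffusions with infinite expected running time, and Blanchet, Jin and Liu \cite{BJL} have recently achieved finite expected work for multivariate diffusions. For fractional Brownian motion, Chen et al.\ \cite{CDN} simulate paths within a prescribed almost sure tolerance. We know of no earlier exact method for the rough Bergomi price, or for \eqref{eq:intro} with a singular kernel and lognormal volatility, at any cost.

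In this paper we give such a method, and we show that exactness need not increase the order of complexity. Our main result, Theorem \ref{th:main}, provides exact samples of $(X(\frac in),\sigma(\frac in))_{i=1}^n$ from $\mathcal{O}(n)$ random numbers on average. For gamma kernels and for the rough Bergomi model the expected cost is $\mathcal{O}(n\log^2n)$, or $\mathcal{O}(n\log n)$ with fast matrix multiplication. These orders do not depend on the roughness, and they are optimal up to the logarithms. In the stationary case the infinite past is included without truncation error. The result is theoretical: our constants are very large, and we report no numerical experiments.

The construction has three steps. First, we approximate the kernels by exponential sums, so that a time cell affects the future through only a polylogarithmic number of stochastic integrals. Second, we show that the joint density of these integrals is a Gaussian density times a computable polynomial, up to a very small \emph{relative} error. Third, we use this relative accuracy to show that each scheme in a refining sequence is almost dominated by the next. The telescoping series for the target law then has nonnegative terms and can be sampled as a mixture.

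Several ingredients are known. Exponential approximations of fractional kernels appear in \cite{CC,AJE,BB}, and R\o mer \cite{Ro} combined them with the hybrid scheme. Davie \cite{Da} used polynomial perturbations of Gaussian laws to approximate stochastic differential equations. Drawing a random level of a telescoping series is familiar from unbiased estimation \cite{RG} and from \cite{BZ}. Composition, rejection and squeezing are classical \cite{De}, as is the passage from good relative approximations to exact samples in discrete problems \cite{JVV}. The new element is the pointwise comparison of consecutive schemes in Proposition \ref{prop:dom}, which holds in a state space of growing dimension.

Section \ref{sec:model} introduces the model and the method and states the results. Section \ref{sec:impl} counts operations and treats the rough Bergomi model. The proofs are in Section \ref{sec:proofs}.

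\section{The model and theoretical results}\label{sec:model}

\subsection{Brownian semistationary process}

Let $W$ and $W_\perp$ be independent two-sided Brownian motions. Fix $\rho\in(-1,1)$, and put $\bar\rho=\sqrt{1-\rho^2}$ and $Z=\rho W+\bar\rho W_\perp$. We consider
\begin{equation}\label{eq:model}
\begin{split}
Y(t)&=\int_{\tau_Y}^t h(t-s)\,dW(s),\qquad \sigma(t)=\exp\big(m(t)+Y(t)\big),\\
X(t)&=\int_{\tau_X}^t g(t-s)\big(\sigma(s)\,dZ(s)-c\,\sigma(s)^2ds\big).
\end{split}
\end{equation}
Here $g$, $h$ and $m$ are deterministic Borel functions, and $c\in\R$. The starting times $\tau_Y\le\tau_X$ belong to $\{-\infty,0\}$, and we require $c=0$ if $\tau_X=-\infty$. For $\tau_X=-\infty$ and constant $m$, the process $X$ is a stationary $\BSS$ process. For $\tau_X=0$ it is a truncated $\BSS$ process with drift.

Let $t_i=i/n$. We wish to sample from the law $\nu$ of $(X(t_i),Y(t_i))_{i=1}^n$. Other time horizons reduce to this case by rescaling.

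As is usual in exact simulation \cite{De}, we compute with real numbers. One unit of cost is charged for an arithmetic operation, a comparison, an evaluation of $\exp$, $\log$ or the normal distribution function, and a draw of a uniform or normal variable. The algorithm may contain finitely many constants that depend on the model but not on $n$. The letter $C$ denotes a constant that depends only on the model and may change between occurrences.

\subsection{Kernel functions}

All kernels are set to zero on $(-\infty,0]$. An \emph{exponential sum} is a finite linear combination of functions $x^ke^{-ax}$ with $k\in\{0,1,2\}$ and $a\in\R$. We assume that there are $H\in(0,\frac12)$, $\lambda>0$, $\kappa\ge1$ and $\gamma\ge0$ with the following properties.

\begin{enumerate}[label=(A\arabic*),ref=A\arabic*,leftmargin=3em]
\item\label{A1} The function $m$ is bounded and $H$-H\"older continuous between $\tau_X$ and $1$, the kernel $h$ is continuously differentiable on $(0,1-\tau_Y)$, and
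\begin{align*}
|h(x)|+x|h'(x)|&\le Cx^{H-1/2}e^{-2\lambda x}, && 0<x<1-\tau_Y,\\
|g(x)|&\le Cx^{H-1/2}e^{-2\lambda x}, && 0<x<1-\tau_X.
\end{align*}
\item\label{A2} For $\varepsilon\in(0,\frac12)$ one can compute, at a cost polynomial in $\log(1/\varepsilon)$, exponential sums $g^\varepsilon,h^\varepsilon,m^\varepsilon$ with at most $C\log^\kappa(1/\varepsilon)$ terms such that
\[
\|e^{\lambda x}(g-g^\varepsilon)\|_{L^2(0,1-\tau_X)}+\|e^{\lambda x}(h-h^\varepsilon)\|_{L^2(0,1-\tau_Y)}+\|m-m^\varepsilon\|_{L^\infty(\tau_X,1)}\le\varepsilon .
\]
\item\label{A3} For $f\in\{g,h\}$, $n\ge1$ and $b\in\R^n$, we have $|b|\le Cn^\gamma\big\|\sum_{i=1}^nb_if(t_i-\cdot)\big\|_{L^2(0,1)}$.
\end{enumerate}

The number $H$ is only a lower bound on the regularity, so smoother kernels are allowed. Assumption \eqref{A3} prevents the grid values from being almost linearly dependent.

\begin{example}[Gamma and power kernels]\label{ex:gamma}
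Let each of $g$ and $h$ be a nonzero multiple of a kernel
\[
f(x)=x^\alpha e^{-ax},\qquad \alpha\in(-\tfrac12,\tfrac12),\quad a\ge0,
\]
with its own parameters, where $a>0$ if the corresponding starting time is $-\infty$. Let $m$ be constant. If $\tau_X=0$, we also allow $m(t)$ to be a constant plus a multiple of $t^\beta$ with $\beta\in(0,2)$. Clearly \eqref{A1} holds for small $H$ and $\lambda$.

We verify \eqref{A2} with $\kappa=2$ by the method of Beylkin and Monz\'on \cite{BM}. For $b>0$ and $\Delta\in(0,2)$, Poisson summation and Stirling's formula give, uniformly in $x>0$,
\[
\frac{\Delta}{\Gamma(b)}\sum_{j\in\mathbb Z}\exp\big(bj\Delta-xe^{j\Delta}\big)
=x^{-b}\sum_{k\in\mathbb Z}\frac{\Gamma(b+2\pi \mathrm ik/\Delta)}{\Gamma(b)}x^{-2\pi \mathrm ik/\Delta}
=x^{-b}\big(1+\mathcal O(e^{-1/\Delta})\big).
\]
Take $\Delta=1/\log(1/\varepsilon)$ and keep the $\mathcal O(\log^2(1/\varepsilon))$ terms with $|j\Delta|\le C_2\log(1/\varepsilon)$. The truncated sum lies between $0$ and $Cx^{-b}$ everywhere. Given $C_1$, its relative error on $[\varepsilon^{C_1},\varepsilon^{-C_1}]$ is $\mathcal O(\varepsilon)$ if $C_2$ is large. Now take $b=2-\alpha$, multiply by $x^2e^{-ax}$, and choose $C_1$ large. This approximates $f$ with weighted $L^2$ error $\mathcal O(\varepsilon)$. With $b=2-\beta$ we approximate $t^\beta$ uniformly on $[0,1]$ in the same way.

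For \eqref{A3}, let $\tilde f(x)=x^{-\alpha}e^{-ax}/\mathrm B(1+\alpha,1-\alpha)$, so that $(f*\tilde f)(x)=xe^{-ax}$. Let $\chi$ be smooth and supported in $(-\frac12,\frac12)$ with $\chi(0)=1$. Put $\chi_i(t)=\chi(nt-i)$ and $\psi_i=\tilde f*(\partial+a)^2\chi_i$. Then $f*\psi_i=\chi_i$ and $\|\psi_i\|_{L^2(0,1)}\le Cn^2$. Hence $b_i=\langle\psi_i,\sum_jb_jf(t_j-\cdot)\rangle_{L^2(0,1)}$, and \eqref{A3} holds with $\gamma=\frac52$.
\end{example}

\subsection{Edgeworth scheme}\label{ssec:scheme}

We assume from now on that $n\ge n_0$, where $n_0$ is a large constant depending on the model. For smaller $n$, we simulate $nn_0$ points and subsample. Put
\[
A=\gamma+16,\qquad J=\lceil4(A+1)/H\rceil,\qquad p=\lceil\log^\kappa n\rceil,\qquad N_0=\lfloor n/p\rfloor .
\]
There will be one scheme for each \emph{level} $L=0,1,\dots$, with parameters
\begin{align*}
N_L&=4^LN_0, & M_L&=2^L\lceil\sqrt{N_0}\,\rceil, & \ell_L&=\log N_L, & B_L&=\ell_L/8,\\
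r_L&=\ell_L^{\kappa+2}, & R_L&=2(L+1)r_L, & \Lambda_L&=\ell_L^{\kappa+4}, & \theta_L&=N_L^{-H/4}.
\end{align*}
We abbreviate $N=N_L$, $\ell=\ell_L$, $\Lambda=\Lambda_L$ and $\theta=\theta_L$. All estimates are uniform in $L\ge0$ and $n\ge n_0$. Note that $n\le N\Lambda$ and $R_L+r_L+1\le R_{L+1}\le\Lambda/6$. Let $g_L,h_L,m_L$ be the exponential sums in \eqref{A2} for $\varepsilon=N_L^{-A}$.

\paragraph{A single cell.}
Let $I=[t,t+\delta]$, and let $E$ and $E'$ be finite-dimensional subspaces of $L^2(I)$. We regard them as Euclidean spaces and write $\varphi$ for the standard Gaussian density on any Euclidean space. If $(e_a)$ is an orthonormal basis of $E$, we put $\Pi_E\,dW=\sum_ae_a\int_Ie_a\,dW$, and similarly for other spaces and integrators. Given deterministic functions $y_*,h_*$ and a number $c_*$, define
\begin{equation}\label{eq:local}
\begin{split}
u(s)&=y_*(s)+\int_t^sh_*(s-r)\,dW(r),\qquad s\in I,\\
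\xi&=\Pi_E\,dW,\qquad \zeta=\bar\rho^{-1}\Pi_{E'}\big(e^u\,dZ-c_*e^{2u}ds-\rho\,dW\big).
\end{split}
\end{equation}
Conditionally on $W$, the vector $\zeta$ is Gaussian with some mean $\mu$ and covariance $\Id+\Sigma$. In an orthonormal basis $(e_a)$ of $E'$, the pair $D=(\mu,\Sigma)$ equals $\sum_{j\ge1}D_j$, where $D_j$ has the entries
\[
\frac1{\bar\rho}\int_Ie_a\Big(\rho\frac{u^j}{j!}\,dW-c_*\frac{(2u)^{j-1}}{(j-1)!}\,ds\Big)
\qquad\text{and}\qquad\int_Ie_ae_b\frac{(2u)^j}{j!}\,ds .
\]
Let $\Psi(z;D)$ be the $N(\mu,\Id+\Sigma)$ density at $z$ divided by $\varphi(z)$. Let $\Psi_J(z;D)$ be its Taylor polynomial of total degree $J$ in $D$ around $D=0$. The \emph{Edgeworth polynomial} $P$ on $E\times E'$ is defined by
\begin{equation}\label{eq:P}
P(\xi,z)=\E\big[\Psi_J(z;\tilde D)\,\big|\,\xi\big],\qquad \tilde D=D_1+\dots+D_J .
\end{equation}
If $E'=\{0\}$, then $P=1$. We call the data $(E,E',y_*,h_*,c_*)$ \emph{admissible} if
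\[
\max\{\dim E,\dim E'\}\le\Lambda,\qquad \max\big\{\|y_*\|_\infty,\ \|h_*\|_{L^2(0,\delta)},\ |c_*|\sqrt\delta\big\}\le\theta .
\]
The following result is proved in Section \ref{ssec:prooflocal}.

\begin{proposition}[Local expansion]\label{prop:local}
For admissible data the following statements hold.
\begin{enumerate}[label=(\roman*),ref=\roman*,leftmargin=*]
\item\label{L1} The vector $(\xi,\zeta)$ has a positive density $\varphi Q$, and $|Q(v)-P(v)|\le N^{-A}$ for almost every $v$ with $|v|\le\Lambda$.
\item\label{L2} The function $P-1$ is a polynomial of degree at most $C$ with coefficients bounded by $\theta\Lambda^C$. In particular, $|P-1|+|\nabla P|\le\sqrt\theta$ on $\{|v|\le\Lambda\}$. If $y_*$, $h_*$ and $c_*\sqrt\delta$ are changed by at most $\eta$ in the norms above and remain admissible, then $P$ changes by at most $\eta\Lambda^C$ on this ball.
\item\label{L3} Replace $E$ and $E'$ by subspaces. The new Edgeworth polynomial is obtained from $P$ by integrating the discarded coordinates against $\varphi$.
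\end{enumerate}
\end{proposition}

\paragraph{Cells and states.}
Divide $[0,1]$ into $N_0$ intervals, all of length $p/n$ except the last, whose length is in $[p/n,2p/n)$. Divide each of them into $4^L$ equal parts. If $\tau_Y=-\infty$, divide also $[-4M_L,0]$ into intervals of length $1/M_L$. The resulting intervals are the \emph{cells} of level $L$. There are at most $17N$ of them, each of length at most $N^{-1/2}$. The left endpoint of a cell $I$ is denoted by $t_I$, and $I$ is \emph{active} if $t_I\ge\max\{\tau_X,-M_L\}$.

Let $E_I$ be spanned by the restrictions to $I$ of the following functions:
\begin{itemize}[leftmargin=2em]
\item $s\mapsto s^ke^{as}$, where $k\in\{0,1,2\}$ and $e^{-ax}$ occurs in one of $g_0,h_0,\dots,g_L,h_L$;
\item $g_j(t_i-\cdot)$ and $h_j(t_i-\cdot)$, where $j\le L$ and $t_i\in I$.
\end{itemize}
Then $\dim E_I\le C(L+1)\ell^\kappa\le C\ell^{\kappa+1}$. The space $E_I$ contains the restrictions of $g_L(s-\cdot)$ and $h_L(s-\cdot)$ whenever $s$ is one of the $t_i$ or lies to the right of $I$. Put $E_I'=E_I$ for active cells and $E'_I=\{0\}$ for the others.

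A \emph{state} is a pair of functions $\omega=(\xi,x)$ in the Euclidean space
\[
\St_L=\Big(\bigoplus_IE_I\Big)\times\Big(\bigoplus_IE'_I\Big)\subset L^2(\R)\times L^2(\R).
\]
Its components represent the projections of $dW$ and of $\sigma\,dZ-c\sigma^2ds$. Its \emph{output} is
\[
O_L\omega=\Big(\int g_L(t_i-s)x(s)\,ds,\ \int h_L(t_i-s)\xi(s)\,ds\Big)_{i=1}^n .
\]
For an active cell we define a forecast $y_I$, a scale $\sigma_I$ and an \emph{innovation} $v_I=(\xi_I,\zeta_I)$ by
\begin{equation}\label{eq:innov}
y_I(s)=m_L(s)+\int_{-\infty}^{t_I}h_L(s-r)\xi(r)\,dr,\qquad \sigma_I=e^{y_I(t_I)},\qquad x_I=\sigma_I(\rho\xi_I+\bar\rho\zeta_I),
\end{equation}
where $s\in I$, and $\xi_I,x_I$ are the restrictions to $I$. Let $P_I$ be the Edgeworth polynomial for the data
\begin{equation}\label{eq:data}
\big(E_I,\ E'_I,\ y_I-y_I(t_I),\ h_L,\ c\sigma_I\big).
\end{equation}
For an inactive cell put $v_I=(\xi_I,0)$, $\sigma_I=1$ and $P_I=1$. The map from states to innovations is a triangular bijection.

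\paragraph{The scheme.}
The \emph{Edgeworth scheme} of level $L$ visits the cells from left to right. If $I$ is active and the condition
\begin{equation}\label{eq:level}
|\log\sigma_I|\le B_L+\lambda|t_I|
\end{equation}
fails, the scheme aborts. Otherwise it draws $v_I$ from the probability density
\[
z_I^{-1}\varphi(v)P_I(v)\one_{\{|v|\le R_L\}},
\]
where $z_I$ is the normalizing constant. By Lemma \ref{lem:forecast} below, all data met here and in Section \ref{ssec:refine} are admissible, so these densities are nonnegative. The resulting state has the sub-probability density
\begin{equation}\label{eq:q}
q_L(\omega)=\one_{G_L}(\omega)\prod_I\frac{\varphi(v_I)P_I(v_I)}{z_I\,(\bar\rho\sigma_I)^{\dim E'_I}} .
\end{equation}
Here $G_L$ is the set of states for which all $|v_I|\le R_L$ and \eqref{eq:level} holds in all active cells. Let $\nu_L$ be the image of $q_L(\omega)d\omega$ under $O_L$.

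If we dropped the truncations and set $P_I=1$, we would be freezing the volatility in each cell and combining Wiener integrals, as the hybrid scheme does. The factor $P_I$ accounts for the movement of the volatility inside the cell.

\subsection{Comparison of consecutive levels}\label{ssec:refine}

To compare $\nu_L$ with $\nu_{L+1}$, we lift $q_L$ to $\St_{L+1}$ without changing the law of the output.

By a \emph{parent} we mean a cell of level $L$ or, if $\tau_Y=-\infty$, one of the consecutive intervals of length $1/M_L$ that fill $[-8M_L,-4M_L]$. For these additional intervals we put $E_I=E'_I=\{0\}$. Every parent $I$ is a union of two or four cells $K$ of level $L+1$, its \emph{children}, which are all active or all inactive. Put $F_I=\bigoplus_{K\subset I}E_K$ and $F'_I=\bigoplus_{K\subset I}E'_K$. Then $E_I\subset F_I$ and $E'_I\subset F'_I$. Let $\pi:\St_{L+1}\to\St_L$ be the orthogonal projection.

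For a state in $\St_{L+1}$ and a parent $I$ with active children, the level $L$ formulas \eqref{eq:innov} define $y_I$, $\sigma_I$ and an innovation $v_I^+\in F_I\times F'_I$. The forecast and scale depend only on the projected state. Let $P_I^+$ be the Edgeworth polynomial for \eqref{eq:data} with $F_I,F'_I$ in place of $E_I,E'_I$. For the other parents put $v_I^+=(\xi_I,0)$, $\sigma_I=1$ and $P_I^+=1$. In both cases $v_I^+=v_I+w_I$, where $v_I$ is the innovation of the projected state and $w_I$ is orthogonal to $E_I\times E'_I$.

Run the scheme of level $L$. Then draw the $w_I$ independently from the probability densities
\[
(z_I^+)^{-1}\varphi(w)P_I^+(v_I+w)\one_{\{|w|\le r_L\}} .
\]
This gives a sub-probability density $q_L^+$ on $\St_{L+1}$ whose image under $\pi$ is exactly $q_L$. It is positive precisely on
\[
G_L^+=\{\omega\in\St_{L+1}:\ \pi\omega\in G_L\text{ and }|w_I|\le r_L\text{ for every parent }I\}.
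\]

Next we compensate for the change of output map. Restrict $O_{L+1}$ to states supported in $[0,1]$, and let $O^\dagger$ be the minimal-norm right inverse of this restriction. Define
\begin{equation}\label{eq:T}
T_L=\Id+O^\dagger(O_L\pi-O_{L+1}),\qquad \hat q_L(\omega)=q_L^+(T_L^{-1}\omega)/|\det T_L| .
\end{equation}
Lemma \ref{lem:T} shows that $O^\dagger$ and $T_L^{-1}$ exist. Since $O_{L+1}T_L=O_L\pi$, the image of $\hat q_L(\omega)d\omega$ under $O_{L+1}$ is exactly $\nu_L$.

Finally, we need a proposal for the rare states that $\hat q_L$ misses. In the space of innovation sequences $(v_K)$ of level $L+1$, let $\mathcal A$ consist of $\pm\sqrt\ell$ times each of the following vectors:
\begin{itemize}[leftmargin=2em]
\item the coordinate vectors for orthonormal bases of the spaces $E_K\times E'_K$;
\item for each active $K$, the vector with no $\zeta$-component that represents the linear functional $\xi\mapsto\int h_{L+1}(t_K-r)\xi(r)\,dr$.
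\end{itemize}
For $a=(a_K)\in\mathcal A$, run the scheme of level $L+1$, but draw each $v_K$ from the probability density proportional to
\[
\varphi(v-a_K)P_K(v)\one_{\{|v-a_K|\le2R_{L+1}\}} .
\]
Let $q^a$ be the resulting sub-probability density on $\St_{L+1}$, and put
\[
\bar q_L=\frac12q_{L+1}+\frac1{2|\mathcal A|}\sum_{a\in\mathcal A}q^a .
\]
The next result, proved in Section \ref{ssec:proofdom}, is the core of the paper.

\begin{proposition}[Domination]\label{prop:dom}
Let $\varepsilon_L=N_L^{-6}$ and $\Delta_L=(1-\varepsilon_{L+1})q_{L+1}-(1-\varepsilon_L)\hat q_L$. Then, for every $L\ge0$,
\[
0\le\Delta_L\le4\varepsilon_L\bar q_L\qquad\text{almost everywhere on }\St_{L+1}.
\]
\end{proposition}

\subsection{Exact simulation}

The \emph{exact scheme} repeats the following round independently until a value is returned.
\begin{enumerate}[leftmargin=2em]
\item Choose either the symbol $*$ or a level $L\ge0$, with probabilities proportional to the weights $1-\varepsilon_0$ for $*$ and $4\varepsilon_L$ for $L$.
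\item If $*$ is chosen, run the Edgeworth scheme of level $0$. Unless it aborts, return $O_0\omega$.
\item If $L$ is chosen, generate $\omega$ according to $\bar q_L$. Unless this aborts, return $O_{L+1}\omega$ with probability $\Delta_L(\omega)/(4\varepsilon_L\bar q_L(\omega))$.
\end{enumerate}
Our main result is the following. Its proof is completed in Section \ref{ssec:proofmain}.

\begin{theorem}[Exact simulation]\label{th:main}
Suppose that \eqref{A1}, \eqref{A2} and \eqref{A3} hold. Then the exact scheme terminates almost surely, and the returned vector has the law of $(X(t_i),Y(t_i))_{i=1}^n$. The expected number of random draws is $\mathcal O(n)$, and the expected cost is $\mathcal O(n\log^\kappa n)$.

More generally, if two $p\times p$ matrices are multiplied at cost $\mathcal O(p^\varpi)$ with $2\le\varpi\le3$, then the expected cost is $\mathcal O\big(n(\log n)^{\kappa(\varpi-2)}\big)$.
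\end{theorem}

\begin{corollary}[Gamma kernels]\label{cor:gamma}
For every model in Example \ref{ex:gamma} and every $\rho\in(-1,1)$, the vector $(X(t_i),\sigma(t_i))_{i=1}^n$ can be sampled exactly at expected cost $\mathcal O(n\log^2n)$ with ordinary matrix multiplication, and at expected cost $\mathcal O(n\log n)$ with fast matrix multiplication.
\end{corollary}

\begin{proof}
We have $\kappa=2$, and one may take $\varpi=2.38<\frac52$ by \cite{CW}.
\end{proof}

\begin{remark}
We use $|\rho|<1$ and lognormality in Proposition \ref{prop:local}, and exponential decay of the kernels to control an infinite past. Perfect correlation and stationary models with long memory are therefore not covered. The threshold $n_0$ and the constants given by our proof grow rapidly as $H\downarrow0$, and we do not analyze rounding errors.
\end{remark}

\section{Implementation and application}\label{sec:impl}

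\subsection{Implementation and cost}\label{ssec:cost}

\paragraph{Edgeworth polynomials.}
In our schemes, the basis functions and $y_*$ are piecewise sums of polynomials times exponentials, with at most $\Lambda^C$ pieces and terms. Such functions can be multiplied and integrated in closed form. In particular, orthonormal bases cost $\Lambda^C$.

The kernel $h_*(s-r)$ is a sum of at most $\Lambda$ products of a function of $s$ and a function of $r$. By It\^o's product rule, a monomial of bounded degree in the entries of $\xi$ and $\tilde D$ is therefore a linear combination of at most $\Lambda^C$ iterated integrals of bounded length. These are taken with respect to $dW$ and $ds$, and have weights of the above form. An iterated integral that contains a $dW$ has mean zero, and the others are elementary. The coefficients of $\Psi_J$ follow by formal expansion of the Gaussian density. Hence $P$ can be computed exactly at cost $\Lambda^C$ from its Hermite expansion \eqref{eq:hermite}.

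The normalizing constants also cost $\Lambda^C$. Indeed, in dimension $d$ and for a multi-index $\beta$,
\[
\int_{|v|\le R}v^\beta\varphi(v)\,dv=\Prob\big(\chi^2_{d+|\beta|}\le R^2\big)\int_{\R^d} v^\beta\varphi(v)\,dv ,
\]
and integration by parts expresses the $\chi^2$ probability through $\exp$ and the normal distribution function.

\paragraph{Innovations.}
Draw $v$ from $\varphi$, shifted if necessary, and reject it if it lies outside the prescribed ball. Otherwise draw $U$ uniformly on $[0,1+\sqrt\theta]$ and accept if $U\le P(v)$. By Proposition \ref{prop:local}\eqref{L2}, this is a valid rejection sampler with acceptance probability at least $\frac12$. If $U\le1-\sqrt\theta$, we can accept without knowing $P$. Thus a proposal requires the polynomial with probability at most $2\sqrt\theta$.

\paragraph{The correction steps.}
The space $\St_{L+1}$ has dimension at most $N\Lambda$, and $|\mathcal A|\le CN\Lambda$. Sampling from or evaluating any one of $q_{L+1}$, $q^a$ and $q_L^+$ costs at most $N^2\Lambda^C$ on average. The matrices $T_L$ and $T_L^{-1}$ and the determinant cost at most $N^3\Lambda^C$. Hence
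\begin{equation}\label{eq:cost3}
\text{the expected cost of Step 3 at level $L$ is }\mathcal O(N_L^4).
\end{equation}

\paragraph{The scheme of level zero.}
There are $\mathcal O(n/p)$ cells, and their spaces have dimension $\mathcal O(p)$. So the expected number of random draws is $\mathcal O(n)$. Up to translation there are at most three different spaces $E_I$.

Let $\Xi(t)$ be the vector of the $\mathcal O(p)$ integrals $\int_{-\infty}^t(t-r)^ke^{-a(t-r)}\xi(r)\,dr$, where $k\le2$ and $e^{-ax}$ occurs in $g_0$ or $h_0$. Across a cell $I=[t,t+\delta]$ we have
\[
\Xi(t+\delta)=\mathsf A\,\Xi(t)+\mathsf B\,\xi_I ,
\]
where $\mathsf A$ is block diagonal with blocks of size three. The outputs for $Y$ at the grid points in $I$ have the form $\mathsf C\,\Xi(t)+\mathsf D\,\xi_I$. The scale $\sigma_I$ is found from $\Xi(t)$ at cost $\mathcal O(p)$. The outputs for $X$ satisfy analogous recursions driven by $x_I$. All the matrices depend only on the type of the cell and are computed once.

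Each cell thus requires $\mathcal O(p)$ operations and six products of a fixed matrix with a vector. Because innovations are usually accepted without reference to the forecast, we can postpone these recursions, together with the tests \eqref{eq:level}, and process $p$ cells at a time. We first compute all the vectors $\mathsf B\xi_I$ of the batch, then the $\Xi(t_I)$, $\sigma_I$ and $x_I$, then the recursion driven by $x$, and then the outputs. A batch costs $\mathcal O(p^\varpi)$.

When a polynomial $P_I$ is needed, we first process the incomplete batch and perform the outstanding tests. This interruption costs $\Lambda_0^C$. Postponing the tests does not affect the law of the result. Hence
\begin{equation}\label{eq:cost2}
\text{the expected cost of Step 2 is }\mathcal O\big(np^{\varpi-2}+N_0\sqrt{\theta_0}\,\Lambda_0^C\big)=\mathcal O(np^{\varpi-2}).
\end{equation}

\subsection{Option pricing under rough volatility}

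In the rough Bergomi model \cite{BFG} with flat forward variance $V_0>0$, the price and spot variance are
\begin{align*}
S(t)&=S(0)\exp\Big(\int_0^t\sqrt{V(s)}\,dZ(s)-\frac12\int_0^tV(s)\,ds\Big),\\
V(t)&=V_0\exp\Big(\eta\sqrt{2\alpha+1}\int_0^t(t-s)^\alpha dW(s)-\frac{\eta^2}2t^{2\alpha+1}\Big).
\end{align*}

\begin{corollary}[Rough Bergomi model]
Let $\alpha\in(-\frac12,\frac12)$, $\eta>0$ and $\rho\in(-1,1)$. Then $(S(t_i),V(t_i))_{i=1}^n$ can be sampled exactly at expected cost $\mathcal O(n\log^2n)$, and at expected cost $\mathcal O(n\log n)$ with fast matrix multiplication.
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor:gamma} with $\tau_X=\tau_Y=0$, $g=1$, $c=\frac12$, $h(x)=\frac\eta2\sqrt{2\alpha+1}\,x^\alpha$ and $m(t)=\frac12\log V_0-\frac{\eta^2}4t^{2\alpha+1}$. Then $S=S(0)e^X$ and $V=\sigma^2$.
\end{proof}

Consequently, any square-integrable payoff that depends on the price and variance at the dates $t_i$ can be priced by plain Monte Carlo simulation without bias. No continuity is needed, so digital options and discretely monitored barriers are included. For a payoff of variance at most one, a root mean square error $\varepsilon\in(0,1)$ requires $\mathcal O(\varepsilon^{-2}n\log n)$ operations on average, apart from evaluating the payoff.

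\section{Proofs}\label{sec:proofs}

We use two standard facts; see \cite[Chapters 3--5]{Ja}. A random variable has \emph{degree at most $j$} if it belongs to the sum of the Wiener chaoses of orders $0,\dots,j$. Such a variable $F$ satisfies the hypercontractive inequality
\begin{equation}\label{eq:hyper}
\|F\|_k\le(k-1)^{j/2}\|F\|_2,\qquad k\ge2 .
\end{equation}
The orthonormal Hermite polynomials $\mathsf H_\beta$ on $\R^d$ satisfy Mehler's formula
\begin{equation}\label{eq:mehler}
\sum_\beta\tau^{|\beta|}\mathsf H_\beta(w)^2=(1-\tau^2)^{-d/2}\exp\Big(\frac{\tau|w|^2}{1+\tau}\Big),\qquad 0<\tau<1 .
\end{equation}
We also use without comment that any fixed power of $\Lambda$ is smaller than any fixed positive power of $N$ when $n_0$ is large.

\subsection{Proof of Proposition \ref{prop:local}}\label{ssec:prooflocal}

The variable $u(s)$ is Gaussian, and its mean and standard deviation are at most $\theta$ in absolute value. Thus $\|u(s)^j\|_2\le(3\theta\sqrt j)^j$. We combine this with the It\^o isometry and the bounds $\int|e_ae_b|\le1$ and $\int|e_a|\le\sqrt\delta$. It follows that
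\begin{equation}\label{eq:Dj}
\text{every entry of $D_j$ has degree at most $j+1$ and $L^2$ norm at most $(C\theta)^j$.}
\end{equation}
We write $|D|$ for the largest absolute value of the at most $2\Lambda^2$ entries of $D$.

\begin{proof}[Proof of \eqref{L2}]
The function $\Psi_J(z;D)-1$ is a polynomial in $(z,D)$ of bounded degree. It has at most $\Lambda^C$ monomials and coefficients bounded by $\Lambda^C$, and each monomial contains an entry of $D$. If $F$ is a product of between one and $J$ entries of $\tilde D$, then $\|F\|_2\le C\theta$ by \eqref{eq:hyper} and \eqref{eq:Dj}, and
\begin{equation}\label{eq:hermite}
\E[F\mid\xi]=\sum_{|\beta|\le J(J+1)}\E[F\,\mathsf H_\beta(\xi)]\,\mathsf H_\beta(\xi).
\end{equation}
This gives the bounds on the degree and coefficients of $P-1$, and hence the bounds on the ball.

A change of size $\eta$ in the data changes $u(s)$ by a Gaussian variable of $L^2$ norm at most $2\eta$. By the estimates that led to \eqref{eq:Dj}, it changes each entry of $\tilde D$ by at most $C\eta$ in $L^2$. By \eqref{eq:hyper} and H\"older's inequality the same holds for $F$. The last assertion now follows from \eqref{eq:hermite}.
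\end{proof}

\begin{proof}[Proof of \eqref{L3}]
Write $z=(z',z'')$, where $z''$ collects the discarded coordinates of $E'$, and let $D'$ be the block of $D$ that corresponds to $z'$. For $D$ near zero, $\int\Psi(z;D)\varphi(z'')dz''=\Psi(z';D')$. Differentiating under the integral sign at $D=0$ gives the same identity for $\Psi_J$. Integrating the discarded coordinates of $\xi$ amounts to the tower property in \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of \eqref{L1}]
The matrix $\Id+\Sigma$ is positive definite almost surely. Hence $(\xi,\zeta)$ has the positive density $\varphi Q$ with $Q(w,z)=\E[\Psi(z;D)\mid\xi=w]$. Let $|w|,|z|\le\Lambda$.

\emph{Conditional moments.} A variable $F$ of degree at most $j$ can be written as $\sum_{|\beta|\le j}\mathsf H_\beta(\xi)F_\beta$. Here the $F_\beta$ have degree at most $j$, they depend only on Wiener integrals of functions orthogonal to $E$, and $\sum_\beta\|F_\beta\|_2^2=\|F\|_2^2$. Conditioning on $\xi=w$ replaces $F$ by $F^w=\sum_\beta\mathsf H_\beta(w)F_\beta$. Taking $\tau=\Lambda^{-2}$ in \eqref{eq:mehler} gives $\sum_{|\beta|\le j}\mathsf H_\beta(w)^2\le4\Lambda^{2j}$. By the Cauchy--Schwarz inequality and \eqref{eq:hyper},
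\begin{equation}\label{eq:cond}
\|F^w\|_k\le2(\Lambda\sqrt k)^j\|F\|_2,\qquad k\ge2 .
\end{equation}
The series $\sum_jD_j$ converges absolutely almost surely. So for almost every $w$, conditioning on $\xi=w$ replaces $D$ by $D^w=\sum_jD_j^w$. By \eqref{eq:Dj} and \eqref{eq:cond} we have $\||D_j^w|\|_k\le(C\theta\Lambda^4k)^j$. Summing over $j$ gives, for $2\le k\le\theta^{-1/2}$,
\begin{equation}\label{eq:Dmom}
\big\||D^w|\big\|_k\le C\theta\Lambda^4k,\qquad \big\||D^w-\tilde D^w|\big\|_k\le(C\theta\Lambda^4k)^{J+1}.
\end{equation}
Markov's inequality with $k=\theta^{-1/2}$ shows that the event $\Omega_w=\{|D^w|>\theta^{1/4}\}$ has probability at most $\exp(-\theta^{-1/2})$.

\emph{Outside $\Omega_w$.} We have
\[
\log\Psi(z;D)=-\tfrac12\log\det(\Id+\Sigma)-\tfrac12(z-\mu)^\top(\Id+\Sigma)^{-1}(z-\mu)+\tfrac12|z|^2 .
\]
For complex $D$ with $|D|\le\Lambda^{-4}$, the operator norm of $\Sigma$ and the Euclidean norm of $\mu$ are at most $\Lambda^{-3}$. So $\Psi(z;\cdot)$ is analytic and bounded by $C$ on this set. Cauchy's estimate along complex lines through the origin gives
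\[
|\Psi(z;D)-\Psi_J(z;D)|\le C(\Lambda^4|D|)^{J+1}\qquad\text{if }|D|\le\theta^{1/4}.
\]
By \eqref{eq:Dmom}, the complement of $\Omega_w$ contributes at most $\theta^{J+1}\Lambda^C$ to $\E|\Psi(z;D^w)-\Psi_J(z;D^w)|$.

\emph{On $\Omega_w$.} If $e\in E'$ is a unit eigenvector of $\Id+\Sigma$, then by Jensen's inequality its eigenvalue satisfies
\[
\int_I e(s)^2\exp(2u(s))\,ds\ge\exp\Big(2\int_I e(s)^2u(s)\,ds\Big).
\]
The function $\sum_ae_a^2$ does not depend on the orthonormal basis. Therefore
\[
\Psi(z;D)\le\exp\big(\tfrac12\Lambda^2-U\big),\qquad U=\int_I\sum_ae_a(s)^2u(s)\,ds .
\]
The variable $U$ has degree at most one and $\|U\|_2\le2\Lambda\theta$. By \eqref{eq:cond}, $U^w$ is Gaussian with $L^2$ norm at most one. The Cauchy--Schwarz inequality and \eqref{eq:Dmom} now give
\[
\E\big[(\Psi(z;D^w)+|\Psi_J(z;D^w)|)\one_{\Omega_w}\big]\le(Ce^{\Lambda^2/2}+\Lambda^C)\exp(-\tfrac12\theta^{-1/2})\le\theta^{J+1}.
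\]

Finally, $\E|\Psi_J(z;D^w)-\Psi_J(z;\tilde D^w)|\le\theta^{J+1}\Lambda^C$ by \eqref{eq:Dmom} and H\"older's inequality. Altogether $|Q-P|\le\theta^{J+1}\Lambda^C\le N^{-A}$, by the choice of $J$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:dom}}\label{ssec:proofdom}

Fix $L$. We begin with deterministic bounds on the forecasts and on $T_L$.

\begin{lemma}\label{lem:forecast}
Let $\xi$ vanish outside the parents and have $L^2$ norm at most $\Lambda$ on each parent. For $t\le s$ put $y(t,s)=m(s)+\int_{-\infty}^th(s-r)\xi(r)\,dr$. Let $I=[t,t+\delta]$ be a parent with active children, and let $t\le t'\le s\le t+\delta$.
\begin{enumerate}[label=(\roman*),ref=\roman*,leftmargin=*]
\item\label{F1} We have $|y(t',s)-y(t,t)|\le C\Lambda N^{-H/2}$.
\item\label{F2} If $t\le0$, then $|y(t,t)|\le C\Lambda N^{1/4}$.
\item\label{F3} The value $y(t',s)$ changes by at most $N^{-15}$ if $(m,h)$ is replaced by $(m_L,h_L)$ or $(m_{L+1},h_{L+1})$, whether or not $\xi$ is also set to zero to the left of $-4M_L$.
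\end{enumerate}
Consequently, the data \eqref{eq:data} of $I$ or of a child of $I$, formed with the spaces and kernels of level $L$ or $L+1$, are admissible, provided that the scale is at most $CN^{1/8}$ when $I\subset[0,1]$.
\end{lemma}

\begin{proof}
\eqref{F1} Parents to the left of $I$ have length at least $\delta/2$. So $\xi$ has norm at most $2\Lambda$ on any interval of length $\delta$ to the left of $t$. By \eqref{A1}, the $L^2$ norm of $r\mapsto h(s-r)-h(t-r)$ over $\{r>\tau_Y:\ j\delta\le t-r\le(j+1)\delta\}$ is at most $C\delta^H(1+j)^{H-3/2}$. This is summable over $j\ge0$ because $H<\frac12$. The integral over $[t,t']$ and the increment of $m$ contribute at most $C\Lambda\delta^H$. It remains to recall that $\delta\le N^{-1/2}$.

\eqref{F2} All parents to the left of $t$ have length $1/M_L$. By the Cauchy--Schwarz inequality,
\[
\sum_{j\ge0}\|h\|_{L^2(j/M_L,(j+1)/M_L)}\le\|e^{\lambda x}h\|_{L^2}\Big(\sum_{j\ge0}e^{-2\lambda j/M_L}\Big)^{1/2}\le C\sqrt{M_L}\le CN^{1/4}.
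\]

\eqref{F3} We have $\|\xi\|_{L^2}\le C\Lambda\sqrt N$ and $t\ge-2M_L$. By \eqref{A1} and \eqref{A2}, the change is at most $C\Lambda\sqrt N(N^{-A}+e^{-\lambda M_L})\le N^{-15}$.

For admissibility, \eqref{F1} and \eqref{F3} give $\|y_*\|_\infty\le\theta$. Next, $\|h_*\|_{L^2(0,\delta)}\le C\delta^H+N^{-A}\le\theta$. If $c\ne0$, then active cells lie in $[0,1]$ and have length at most $2/N$, so $|c_*|\sqrt\delta\le CN^{-3/8}\le\theta$.
\end{proof}

A parent that is inactive at level $L$ but has active children satisfies $|t_I|\ge M_L\ge\sqrt N$. By \eqref{F2} and \eqref{F3}, it satisfies \eqref{eq:level} automatically. Hence
\begin{equation}\label{eq:auto}
\text{on $G_L^+$, condition \eqref{eq:level} holds for every parent with active children.}
\end{equation}
This is the reason for using longer cells in the past.

Write $\|\omega\|$ for the Euclidean norm of a state, and put $\|\omega\|_*^2=\int e^{-2\lambda|s|}(\xi(s)^2+x(s)^2)\,ds$.

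\begin{lemma}\label{lem:T}
The map $T_L$ is well defined and invertible, and $\det T_L=1+\mathcal O(N^{-13})$. If $\omega=T_L\omega'$, then $\omega-\omega'$ is supported in $[0,1]$ and
\[
\|\omega-\omega'\|\le2N^{-15}\min\{\|\omega\|_*,\|\omega'\|_*\}.
\]
\end{lemma}

\begin{proof}
Replacing $g,h$ by $g_{L+1},h_{L+1}$ changes the norm in \eqref{A3} by at most $\sqrt nN^{-A}|b|$. So \eqref{A3} holds for these kernels with twice the constant. The restrictions of $g_{L+1}(t_i-\cdot)$ and $h_{L+1}(t_i-\cdot)$ to $[0,1]$ belong to $\bigoplus_{K\subset[0,1]}E_K$. Hence $O^\dagger$ exists and has norm at most $Cn^\gamma$.

The entries of $O_L\pi\omega'$ are the integrals of $g_L(t_i-\cdot)x'$ over the active cells of level $L$, and of $h_L(t_i-\cdot)\xi'$ over all cells of level $L$. For $s\le t_i$ we have $e^{\lambda|s|}\le e^\lambda e^{\lambda(t_i-s)}$. So \eqref{A1}, \eqref{A2} and the Cauchy--Schwarz inequality give
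\[
|(O_L\pi-O_{L+1})\omega'|\le C\sqrt n\,(N^{-A}+e^{-\lambda M_L})\|\omega'\|_* .
\]
Since $n\le N\Lambda$ and $A=\gamma+16$, we obtain $\|\omega-\omega'\|\le N^{-15}\|\omega'\|_*$. The bound in terms of $\omega$ follows from $\|\omega'\|_*\le\|\omega\|_*+\|\omega-\omega'\|$. Finally, $T_L-\Id$ has operator norm at most $N^{-15}$ and rank at most $2n$, which gives the remaining assertions.
\end{proof}

We need two more preparations. The first concerns the normalizing constants. A standard Gaussian vector in dimension $d\le C\ell^{\kappa+1}$ has norm greater than $r_L$ with probability at most $2^{d/2}e^{-r_L^2/4}\le e^{-\ell^2}$. By Proposition \ref{prop:local}\eqref{L2} and the Cauchy--Schwarz inequality, each Edgeworth polynomial in our schemes satisfies
\begin{equation}\label{eq:tail}
\int_{|w|>r_L}|P(v+w)|\varphi(w)\,dw\le N^{-A},\qquad|v|\le\Lambda,
\end{equation}
where $w$ ranges over any subspace of its domain. Proposition \ref{prop:local}\eqref{L3} then gives
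\begin{equation}\label{eq:norm}
|z_I-1|\le N^{-A},\qquad |z_K-1|\le N^{-A},\qquad|z_I^+-P_I(v_I)|\le N^{-A}.
\end{equation}

The second is the \emph{ancillary model} of level $L$, which is used only in the proofs. It is given by
\begin{equation}\label{eq:anc}
\begin{split}
Y^L(s)&=\int_{\max\{\tau_Y,-4M_L\}}^sh_L(s-r)\,dW(r),\qquad\sigma^L=\exp(m_L+Y^L),\\
\xi_I&=\Pi_{E_I}dW,\qquad x_I=\Pi_{E'_I}\big(\sigma^L\,dZ-c(\sigma^L)^2ds\big).
\end{split}
\end{equation}
For $s$ in an active cell $I$, the restriction of $h_L(s-\cdot)$ to each earlier cell lies in the space of that cell. Hence
\[
\log\sigma^L(s)=y_I(s)+\int_{t_I}^sh_L(s-r)\,dW(r).
\]
Given the earlier cells, the innovation $v_I$ therefore has exactly the law \eqref{eq:local} with the data \eqref{eq:data}. The state \eqref{eq:anc} thus has a positive density
\begin{equation}\label{eq:f}
f_L(\omega)=\prod_I\frac{\varphi(v_I)Q_I(v_I)}{(\bar\rho\sigma_I)^{\dim E'_I}},
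\end{equation}
where $Q_I$ is as in Proposition \ref{prop:local}\eqref{L1}. The same argument factorizes $f_{L+1}$ over the parents, with the spaces $F_I,F'_I$ and the kernels of level $L+1$. So $f_{L+1}$ has two factorizations, which agree almost everywhere. This is what links the two levels.

\begin{proof}[Proof of Proposition \ref{prop:dom}]
Let $\omega=T_L\omega'$. We compare three families of local quantities:
\begin{itemize}[leftmargin=2em]
\item $y_I,\sigma_I,v_I^+,P_I^+$, computed for the parents from $\omega'$ with $(m_L,h_L)$, as in Section \ref{ssec:refine};
\item $\bar y_I,\bar\sigma_I,\bar v_I,\bar P_I$, computed in the same way from $\omega$ with $(m_{L+1},h_{L+1})$;
\item $y_K,\sigma_K,v_K,P_K$, computed for the children from $\omega$, as in the scheme of level $L+1$.
\end{itemize}

\emph{Step 1: the families are close.} Suppose that $\omega'\in G_L^+$ or $\omega\in G_{L+1}$. Consider whichever state is assumed to lie in its set. By \eqref{eq:level} and \eqref{eq:auto}, its restriction to each cell has $\|\cdot\|_*$-norm at most $C\Lambda N^{1/8}$. Its total $\|\cdot\|_*$-norm is therefore at most $N$, and Lemma \ref{lem:T} gives $\|\omega-\omega'\|\le2N^{-14}$.

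In particular, Lemma \ref{lem:forecast} applies to both $\xi$ and $\xi'$. For a parent $I$ with active children $K$, it gives
\begin{equation}\label{eq:close1}
\|y_I-\bar y_I\|_\infty\le CN^{-14},\qquad|\log\sigma_K-\log\bar\sigma_I|\le\theta .
\end{equation}
On $[0,1]$, all three kinds of scales and their reciprocals are therefore at most $CN^{1/8}$. So all three families of data are admissible.

Each $\zeta$-innovation equals $\bar\rho^{-1}(x/\sigma-\rho\xi)$, with the appropriate state and scale. For the state assumed to lie in its set, the first term in the parentheses has norm at most $C\Lambda$. Moreover, $x-x'$ vanishes outside $[0,1]$. Hence \eqref{eq:close1} implies
\begin{equation}\label{eq:close2}
|v_I^+-\bar v_I|\le C(\Lambda+N^{1/8})N^{-14}\le N^{-13},\qquad|(v_K)_{K\subset I}-\bar v_I|\le C\Lambda\theta .
\end{equation}
These two bounds are immediate for parents with inactive children.

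\emph{Step 2: comparison on $T_LG_L^+$.} Let $\omega'\in G_L^+$. By \eqref{eq:close2}, every child has $|v_K|\le R_L+r_L+1\le R_{L+1}$. By \eqref{eq:auto} and \eqref{eq:close1}, every active child satisfies
\[
|\log\sigma_K|\le B_L+\lambda|t_I|+2\theta\le B_{L+1}+\lambda|t_K| ,
\]
because $B_{L+1}-B_L=\frac18\log4$. Thus $\omega\in G_{L+1}$.

Let $d_I=\dim F'_I$ and $d_K=\dim E'_K$, and write $\simeq$ for equality up to a factor $1+\mathcal O(N^{-11})$. For almost every $\omega'\in G_L^+$ we claim that
\begin{align*}
\hat q_L(\omega)&\simeq\prod_I\frac{\varphi(v_I^+)P_I^+(v_I^+)}{(\bar\rho\sigma_I)^{d_I}}
\simeq\prod_I\frac{\varphi(\bar v_I)\bar P_I(\bar v_I)}{(\bar\rho\bar\sigma_I)^{d_I}}\\
&\simeq f_{L+1}(\omega)
\simeq\prod_K\frac{\varphi(v_K)P_K(v_K)}{(\bar\rho\sigma_K)^{d_K}}
\simeq q_{L+1}(\omega).
\end{align*}
Each product has $\mathcal O(N)$ factors, and all polynomial values lie in $[\frac12,2]$. So it suffices to have a relative error $\mathcal O(N^{-12})$ in each factor.

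The first and fifth relations follow from \eqref{eq:q}, \eqref{eq:T}, \eqref{eq:norm} and the bound on $\det T_L$. For the second, \eqref{eq:close1} and \eqref{eq:close2} show that the Gaussian factor changes by a relative amount $\mathcal O(\Lambda N^{-13})$, and the denominator by $\mathcal O(\Lambda N^{-14})$. The polynomial changes by $\mathcal O(N^{-13})$, by Proposition \ref{prop:local}\eqref{L2}. The third and fourth relations are Proposition \ref{prop:local}\eqref{L1}, applied to the factorizations of $f_{L+1}$ over parents and over children. This proves the claim.

It follows that $\Delta_L/q_{L+1}=\varepsilon_L-\varepsilon_{L+1}+\mathcal O(N^{-11})$. Since $\varepsilon_L=N^{-6}$ and $\varepsilon_{L+1}=4^{-6}\varepsilon_L$, we conclude that
\[
0\le\Delta_L\le2\varepsilon_Lq_{L+1}\le4\varepsilon_L\bar q_L\qquad\text{almost everywhere on }T_LG_L^+ .
\]

\emph{Step 3: the remaining states.} Outside $T_LG_L^+$ we have $\hat q_L=0$, so $0\le\Delta_L\le q_{L+1}$. It suffices to show that $q_{L+1}\le\varepsilon_L\bar q_L$ on $G_{L+1}\setminus T_LG_L^+$. Let $\omega$ be in this set, with innovations $v=(v_K)$.

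Suppose that $|v_K|\le r_L/4$ for all $K$, and $|\log\sigma_K|\le B_L-1$ for all active $K$. Since a parent has at most four children, Step 1 gives $|v_I^+|\le r_L/2+1\le r_L$ and $|\log\sigma_I|\le B_L$ for all parents. Then $\omega'\in G_L^+$, a contradiction. So one of the two suppositions fails.

If the first fails, some coordinate of $v$ exceeds $r_L/(C\ell^{(\kappa+1)/2})\ge\ell$ in absolute value. If the second fails, then $|\int h_{L+1}(t_K-r)\xi(r)\,dr|\ge\ell/9$ for some active $K$, because $m_{L+1}$ is bounded. In both cases there is $a\in\mathcal A$ with
\[
\langle a,v\rangle\ge\ell^{3/2}/9,\qquad|a|^2\le C\ell .
\]

Consider the shifted scheme that defines $q^a$. Each of its balls contains $\{|v|\le R_{L+1}\}$ and is contained in $\{|v|\le\Lambda/2\}$. So its data are admissible, and each of its normalizing constants is at most $2$. By Proposition \ref{prop:local}\eqref{L3}, $\int P_K(w,z)\varphi(z)\,dz=1$ for every $w$. Together with \eqref{eq:tail}, this shows that the normalizing constant is at most $1+N^{-A}$ whenever $a_K$ has no $\zeta$-component. That is the case for all cells but at most one. Using \eqref{eq:norm}, we obtain
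\[
\frac{q_{L+1}(\omega)}{q^a(\omega)}\le3\prod_K\frac{\varphi(v_K)}{\varphi(v_K-a_K)}=3\exp\big(-\langle a,v\rangle+\tfrac12|a|^2\big)\le3\exp\big(-\ell^{3/2}/9+C\ell\big)\le N^{-9}.
\]
Finally $q^a\le2|\mathcal A|\bar q_L\le N^2\bar q_L$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ssec:proofmain}

\begin{lemma}\label{lem:conv}
For fixed $n$, the measures $\nu_L$ converge weakly to $\nu$ as $L\to\infty$.
\end{lemma}

\begin{proof}
We couple the Edgeworth scheme with the ancillary model \eqref{eq:anc} cell by cell. Suppose that they agree before the cell $I$ and that the scheme does not abort at $I$. By Proposition \ref{prop:local} and \eqref{eq:norm}, the conditional density of $v_I$ in the scheme is at most $1+CN^{-A}$ times its conditional density in the model. Both are probability densities, so the two innovations can be made equal with probability $1-\mathcal O(N^{-A})$.

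In the ancillary model, each $\log\sigma_I$ is Gaussian with bounded mean and variance. So \eqref{eq:level} fails somewhere with probability at most $CNe^{-\ell^2/C}$. It follows that $\|q_L-f_L\|_{L^1}\to0$.

By the choice of the spaces $E_I$, the output of the ancillary model is
\[
\Big(\int_{\max\{\tau_X,-M_L\}}^{t_i}g_L(t_i-s)\big(\sigma^L(s)\,dZ(s)-c\,\sigma^L(s)^2ds\big),\ Y^L(t_i)\Big)_{i=1}^n .
\]
By \eqref{A1} and \eqref{A2}, $m_L(s)-m(s)\to0$ and $\|Y^L(s)-Y(s)\|_2\to0$ uniformly over $\max\{\tau_X,-M_L\}\le s\le1$. The variables involved are Gaussian with bounded variances. So $\|\sigma^L(s)-\sigma(s)\|_4\to0$ uniformly over the same range, and $\|\sigma^L(s)\|_4$ is bounded. Also $g_L\to g$ in $L^2(0,1-\tau_X)$. By the It\^o isometry, and since the drift is present only on $[0,1]$, the output converges in $L^2$ to $(X(t_i),Y(t_i))_{i=1}^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
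Let $\nu'_L$ be the image of $\Delta_L(\omega)d\omega$ under $O_{L+1}$. By Section \ref{ssec:refine},
\[
\nu'_L=(1-\varepsilon_{L+1})\nu_{L+1}-(1-\varepsilon_L)\nu_L ,
\]
and by Proposition \ref{prop:dom} this measure is nonnegative. The sub-probability measures $(1-\varepsilon_L)\nu_L$ therefore increase and converge in total variation. By Lemma \ref{lem:conv} their limit is $\nu$. Thus
\begin{equation}\label{eq:mix}
\nu=(1-\varepsilon_0)\nu_0+\sum_{L\ge0}\nu'_L .
\end{equation}

Let $\Theta=1-\varepsilon_0+4\sum_{L\ge0}\varepsilon_L\le2$ be the total weight in Step 1 of the exact scheme. Proposition \ref{prop:dom} shows that the acceptance probability in Step 3 lies in $[0,1]$ almost surely. By \eqref{eq:mix}, one round returns a value in a Borel set $B$ with probability
\[
\frac{1-\varepsilon_0}{\Theta}\,\nu_0(B)+\sum_{L\ge0}\frac{4\varepsilon_L}{\Theta}\cdot\frac{\nu'_L(B)}{4\varepsilon_L}=\frac{\nu(B)}{\Theta}.
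\]
The number of rounds is therefore geometric with mean $\Theta$, and the returned vector has law $\nu$.

The weights $\varepsilon_L$ form a geometric sequence, so Step 1 has bounded expected cost. By Wald's identity, \eqref{eq:cost2} and \eqref{eq:cost3}, the total expected cost is
\[
\mathcal O\Big(np^{\varpi-2}+\sum_{L\ge0}\varepsilon_LN_L^4\Big)=\mathcal O\big(n(\log n)^{\kappa(\varpi-2)}\big).
\]
Ordinary matrix multiplication corresponds to $\varpi=3$. Since Step 2 uses $\mathcal O(n)$ random draws on average, the same computation bounds the expected total number of draws by $\mathcal O(n)$.
\end{proof}

\end{document}
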